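\documentclass[10pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}

\title[Supports in multiplicative free convolution semigroups]{A short proof of the support theorem for multiplicative free convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Zhong found the density of the multiplicative free convolution powers $\mu^{\boxtimes t}$, $t>1$, of a measure on the positive real line or on the unit circle. They also showed that the number of components of the support does not increase with $t$. We prove these results by one short argument that covers both cases. It rests on local inversion of an analytic function and assumes nothing about the boundary behavior of subordination functions. It also gives an exact formula for the number of components.
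\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M_{\R_+}^\times$ be the set of Borel probability measures on $\R_+=[0,\infty)$ other than $\delta_0$. Let $\mathcal M_\T^\times$ be the set of Borel probability measures on the unit circle $\T$ whose mean is nonzero and whose $\eta$-transform (see Section 2) has no zero in the unit disc $\D$ except the origin. For $\mu$ in either class, Belinschi and Bercovici \cite{BB} constructed the powers $\mu_t=\mu^{\boxtimes t}$ for all real $t>1$. Their construction gives $\eta_{\mu_t}=\eta_\mu\circ\omega_t$, where the subordination function $\omega_t$ is a right inverse of an explicit function $\Phi_t$.

Biane \cite{Biane} studied free convolution with a semicircular law by describing the range of the subordination function. His method was adapted to additive powers in \cite{Huang} and to multiplicative free Brownian motion in \cite{Zhong}. Huang and Zhong used it to obtain the density of $\mu_t$ and the monotonicity of the number of components of its support \cite[Theorems 3.10, 3.13, 4.7 and 4.10]{HZ}. They treat the line and the circle separately. In each case they use a global inversion theorem of \cite{BB} and a Lipschitz estimate to extend $\Phi_t$ to the closure of the range of $\omega_t$. They then parametrize the whole boundary of this range, and locate the atoms by means of Julia--Carath\'eodory derivatives. For the circle, another route is to transfer results from the additive theory by the exponential map \cite{AA}.

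In this paper we count the gaps of the support instead of its components. The density can be read off at interior points where $\Phi_t$ is locally invertible. The gaps can be read off at boundary points across which $\Phi_t$ is analytic. All the delicate boundary points can therefore be ignored. We need no continuous extension of $\omega_t$, no Lipschitz estimate, no angular derivative, and no prior knowledge of the singular part of $\mu_t$. In logarithmic coordinates the same proof serves for $\R_+$ and $\T$. From free probability we use only the basic properties of $\eta$-transforms and the existence of $\mu_t$ and $\omega_t$.

Several ingredients have precedents. Describing the complement of a support by the sign of the derivative of an inverse function is an idea of Silverstein and Choi \cite{SC}. The closest result to our Proposition \ref{homeo} is the description of this complement for a convolution of two measures by Belinschi, Bercovici and Ho \cite{BBH}, which uses boundary continuity of subordination functions and operator theory. See also \cite{MS} for component counts in the additive case. The fixed point argument in Lemma \ref{inverse} and the formula for the masses of atoms go back to \cite{BB}. The monotonicity and convexity in Lemma \ref{kernel} appear in \cite{HZ}, following \cite{Biane}. Logarithmic coordinates are used in \cite{BB,HZ,AA}. All of these ingredients are proved below in the form we need.

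Two details of the statements in \cite{HZ} need correction. The exponent in the definition of $l_t(r)$ should carry a minus sign. Also, the assertion that the support has only countably many components is false as worded: the support is the \emph{closure} of countably many arcs, together with finitely many atoms. Remark \ref{cantor} gives a counterexample.

Section 2 sets up notation and the common coordinates. Section 3 contains the local inversion argument. Section 4 deduces the theorems on the density and the support.

\section{Preliminary}

For a measure $\nu$ in either class, put
\[
\psi_\nu(z)=\int\frac{z\lambda}{1-z\lambda}\,d\nu(\lambda),\qquad
\eta_\nu=\frac{\psi_\nu}{1+\psi_\nu},
\]
and write $\nu^{\mathrm{ac}}$ for its absolutely continuous part. A \emph{gap} of a closed subset of $\R$ or $\T$ is a component of its complement. Gaps and components are counted in $\{0,1,2,\dots,\infty\}$. Powers of a point mass are point masses, so we fix a measure $\mu$ that is not a point mass, and a number $t>1$.

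\subsection{Measures on $\R_+$}

The $\eta$-transforms of measures in $\mathcal M_{\R_+}^\times$ are exactly the analytic functions $\eta$ on $\Omega=\C\setminus\R_+$ that are negative on $(-\infty,0)$ and satisfy $\eta(0-)=0$ and $\arg z\le\arg\eta(z)<\pi$ on $\C^+$ \cite{BB}. Hence $\eta_\mu(z)=ze^{-u(z)}$, where $u$ is real on $(-\infty,0)$ and $-\pi<\Im u\le0$ on $\C^+$. Since $\Im u$ is bounded, the Nevanlinna representation of $u$ has no linear term and no mass at $0$:
\[
u(z)=a+\int_{(0,\infty)}\frac{1+zs}{z-s}\,d\rho(s).
\]
Here $a\in\R$, and $\rho$ is a finite positive measure, nonzero because $\mu$ is not a point mass. Put
\[
g(r)=\int\frac{r(1+s^2)}{(r-s)^2}\,d\rho(s),\qquad r>0.
\]
By Fatou's theorem and Stieltjes inversion, $\psi_\nu$ has a finite nontangential limit from $\C^+$ at almost every $h>0$, and the density of $\nu^{\mathrm{ac}}$ at $1/h$ is $\pi^{-1}h\,\Im\psi_\nu(h)$. When this number is positive, $\eta_\nu(h)\in\C^+$ and the density equals
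\begin{equation}\label{densR}
\frac h\pi\,\frac{\Im\eta_\nu(h)}{|1-\eta_\nu(h)|^2}.
\end{equation}

\subsection{Measures on $\T$}

The $\eta$-transforms of probability measures on $\T$ are exactly the analytic functions on $\D$ with $|\eta(z)|\le|z|$ \cite{BB}. For $\mu\in\mathcal M_\T^\times$ we thus have $\eta_\mu(z)=ze^{-u(z)}$ with $\Re u\ge0$, and
\[
u(z)=ia+\int_\T\frac{\zeta+z}{\zeta-z}\,d\rho(\zeta),
\]
where again $a\in\R$ and $\rho\ne0$. The power $\mu_t$ depends on the branch of $u$, which we fix once and for all. Put
\[
g(\theta)=\int\frac{d\rho(e^{i\phi})}{1-\cos(\theta-\phi)},\qquad\theta\in\R.
\]
At almost every $h\in\T$, the function $\psi_\nu$ has a finite radial limit, and the density of $\nu^{\mathrm{ac}}$ at $1/h$ with respect to arc length is $(2\pi)^{-1}\Re(1+2\psi_\nu(h))$. When this number is positive, $\eta_\nu(h)\in\D$ and the density equals
\begin{equation}\label{densT}
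\frac1{2\pi}\,\frac{1-|\eta_\nu(h)|^2}{|1-\eta_\nu(h)|^2}.
\end{equation}

\subsection{Subordination in logarithmic coordinates}

In both cases let $\Phi_t(z)=ze^{(t-1)u(z)}$. The following result is the construction of $\mu_t$.

\begin{thm}[\cite{BB}]\label{exist}
There is an analytic self-map $\omega_t$ of $\Omega$, respectively of $\D$, such that $\Phi_t(\omega_t(z))=z$ and $\eta_{\mu_t}=\eta_\mu\circ\omega_t$. In the first case $\omega_t$ maps each of $\C^+$ and $(-\infty,0)$ into itself.
\end{thm}

We treat the two cases together with the following notation.
\[
\begin{array}{c|cccc}
&L&E(w)&U(w)&k(x,y)\\ \hline
\R_+&\pi&e^{w}&u(e^w)&\dfrac{\sin y}{2y(\cosh x-\cos y)}\rule{0pt}{18pt}\\[10pt]
\T&\infty&e^{iw}&-iu(e^{iw})&\dfrac1{x^2+y^2}
\end{array}
\]
On the domain $D=\{w:0<\Im w<L\}$ define
\[
F(w)=w-U(w),\qquad H_t(w)=w+(t-1)U(w)=tw-(t-1)F(w).
\]
Then $F(D)\subset D$, $\eta_\mu\circ E=E\circ F$ and $\Phi_t\circ E=E\circ H_t$.

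Since $\omega_t\circ E$ takes values in $E(D)$, it equals $E\circ\varpi_t$ for some analytic $\varpi_t:D\to D$. The function $H_t(\varpi_t(z))-z$ is constant, and its value is a period of $E$. On $\R_+$ this value is $0$, as we see by letting $\Im z\to\pi$. On $\T$ we make it $0$ by adding a multiple of $2\pi$ to $\varpi_t$. With $F_t=F\circ\varpi_t$, we have
\begin{equation}\label{sub}
H_t(\varpi_t(z))=z,\qquad t\varpi_t(z)=z+(t-1)F_t(z),\qquad \eta_{\mu_t}\circ E=E\circ F_t.
\end{equation}

On $\R_+$, let $\sigma$ be the image of $(s+s^{-1})\,d\rho(s)$ under the logarithm. On $\T$, let $\sigma$ be the $2\pi$-periodic lift of $2\rho$ to $\R$. Then
\[
q(x,y):=-\frac{\Im U(x+iy)}{y}=\int_\R k(x-s,y)\,d\sigma(s).
\]
On $\R_+$ this follows from $|e^{x+iy}-e^s|^2=2e^{x+s}(\cosh(x-s)-\cos y)$. On $\T$ it follows from the expansion $\sum_{n\in\mathbb Z}2y\,k(x+2\pi n,y)$ of the Poisson kernel at $e^{i(x+iy)}$. The limit $k(x,0)$ equals $(2\sinh(x/2))^{-2}$, respectively $x^{-2}$. Hence
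\[
\gamma(x):=\int_\R k(x-s,0)\,d\sigma(s)
\]
equals $g(e^x)$ on $\R_+$ and $g(x)$ on $\T$.

Call an analytic function $f$ on $D$ \emph{regular} at $x\in\R$ if it continues analytically to a disc about $x$ and is real on the real diameter. For such $f$, the Taylor expansion shows that $\Im f>0$ on the upper half of a small disc about $x$ if and only if $f'(x)>0$. In that case the local inverse of $f$ has the same properties at $f(x)$.

\begin{lem}\label{kernel}
The following statements hold.
\begin{enumerate}[\qquad$(1)$]
\item As $y$ runs from $0$ to $L$, $q(x,y)$ decreases strictly from $\gamma(x)$ to $0$.
\item $U$ is regular at $x$ if and only if $x\notin\supp\sigma$, and then $U'(x)=-\gamma(x)$.
\item $\gamma$ is convex on each gap of $\supp\sigma$, and tends to $0$ at the infinite end of an unbounded gap.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel $k(x,y)$ decreases strictly in $y$ from $k(x,0)$ to $0$, which gives (1). The first part of (2) is the inversion formula for the representation of $u$. The second part follows from $U'(x)=\lim_{y\downarrow0}\Im U(x+iy)/y$. Finally, on each side of the origin $k(x,0)$ is convex and decreases to $0$ as $|x|\to\infty$, which gives (3).
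\end{proof}

\section{Local inversion}

Define
\begin{gather*}
\Gamma_t=\{w\in D:H_t(w)\in\R\},\qquad B_t=H_t(\Gamma_t),\\
W_t=\Big\{x\in\R\setminus\supp\sigma:\gamma(x)<\frac1{t-1}\Big\}.
\end{gather*}
By Lemma \ref{kernel}(2), $W_t$ is the open set of real points at which $H_t$ is regular and has positive derivative.

\begin{lem}\label{inverse}
If $w\in\Gamma_t\cup W_t$, then $H_t'(w)\ne0$, and the local inverse of $H_t$ at $w$ continues $\varpi_t$ analytically across $H_t(w)$.
\end{lem}

\begin{proof}
For $z\in D$, the solutions in $D$ of $H_t(v)=z$ are the fixed points of
\[
v\mapsto \frac zt+\Big(1-\frac1t\Big)F(v).
\]
This map sends the convex domain $D$ into itself. It is not the identity, because its imaginary part exceeds $\Im z/t$. By the Schwarz lemma it has at most one fixed point, so $\varpi_t(z)$ is the only solution.

If $w\in\Gamma_t$ and $H_t'(w)=0$, points of $D$ near $H_t(w)$ would have two preimages in $D$, which we have just excluded. If $w\in W_t$, then $H_t'(w)>0$. In both cases the local inverse exists and maps the upper half of a small disc about $H_t(w)$ into $D$. By uniqueness it agrees there with $\varpi_t$.
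\end{proof}

\begin{lem}\label{limit}
If $\xi\in\R\setminus B_t$, then $\Im\varpi_t(z)\to0$ as $z\to\xi$ in $D$.
\end{lem}

\begin{proof}
For each $\delta>0$ there is a constant $C$ such that
\begin{equation}\label{growth}
|F(w)|\le|w|+C\qquad\text{whenever }\delta\le\Im w\le L-\delta.
\end{equation}
On $\T$ this holds because $U$ is bounded there. On $\R_+$, recall that the Nevanlinna representation bounds any analytic self-map of $\C^+$ by a constant times $(1+|z|^2)/\Im z$. At $z=e^w$ this quantity is at most $2e^{|\Re w|}/\sin\delta$. Applying the bound to $\eta_\mu$ and $-1/\eta_\mu$ shows that $|\Re F(w)|-|\Re w|$ is bounded above. As $0<\Im F<\pi$, we get (\ref{growth}).

Suppose that $z_n\to\xi$ and that $w_n=\varpi_t(z_n)$ satisfies $\Im w_n\ge\delta>0$. On $\R_+$, (\ref{sub}) gives $\limsup\Im w_n\le\pi-\pi/t$. After decreasing $\delta$, we may therefore apply (\ref{growth}) to $w_n$ in both cases. By (\ref{sub}),
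\[
t|w_n|\le|z_n|+(t-1)(|w_n|+C),
\]
so $(w_n)$ is bounded. A limit point $w$ lies in $D$ and satisfies $H_t(w)=\xi$. This contradicts $\xi\notin B_t$.
\end{proof}

\begin{prop}\label{homeo}
The map $H_t$ is a homeomorphism of $W_t$ onto $\R\setminus\overline{B_t}$. The set $B_t$ is not empty, and the bounded gaps of $\overline{B_t}$ are the intervals $H_t(J\cap W_t)$, where $J$ runs over the bounded gaps of $\supp\sigma$ with $\inf_J\gamma<1/(t-1)$.
\end{prop}

\begin{proof}
By Lemma \ref{inverse}, each $w\in\Gamma_t\cup W_t$ is the limit of $\varpi_t$ at $H_t(w)$. So $H_t$ is injective on $\Gamma_t\cup W_t$. It is an open map on $W_t$, since $H_t'>0$ there. The open set $H_t(W_t)$ thus misses $B_t$, and hence $\overline{B_t}$.

Conversely, let $\xi\in\R\setminus\overline{B_t}$. By Lemma \ref{limit} and the reflection principle, $\varpi_t$ is regular at $\xi$, and $\varpi_t'(\xi)>0$ because $\Im\varpi_t>0$. By (\ref{sub}), its local inverse continues $H_t$ across $x=\varpi_t(\xi)$. Hence $x\in W_t$ and $H_t(x)=\xi$. This proves the first assertion.

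Since $\gamma$ is convex on each gap $J$ of $\supp\sigma$, the components of $W_t$ are the nonempty sets $J\cap W_t$. On them $0<H_t'\le1$, so a bounded $J$ gives a bounded image. An unbounded $J$ is a half-line, because $\sigma\neq0$, and $H_t'\to1$ at its infinite end by Lemma \ref{kernel}(3). In this case $H_t(J\cap W_t)$ is a half-line. This identifies the bounded gaps of $\overline{B_t}$. It also shows that no gap is all of $\R$, so $B_t\ne\emptyset$.
\end{proof}

\section{Support of the measure $\mu^{\boxtimes t}$ on $\R_+$ and on $\T$}

We state the results in the notation of \cite{HZ}. Let $V_t^+=\{g>1/(t-1)\}$. On $\R_+$, put
\[
A_t(r)=\inf\Big\{\theta\in(0,\pi):\frac{-\Im u(re^{i\theta})}{\theta}<\frac1{t-1}\Big\},\qquad
h_t(r)=\Phi_t\big(re^{iA_t(r)}\big)
\]
for $r\in V_t^+$, and $S_t=\{1/h_t(r):r\in V_t^+\}$. On $\T$, put
\[
R_t(\theta)=\sup\Big\{r\in(0,1):\frac{\Re u(re^{i\theta})}{-\log r}<\frac1{t-1}\Big\},\qquad
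h_t(e^{i\theta})=\Phi_t\big(R_t(\theta)e^{i\theta}\big)
\]
for $\theta\in V_t^+$, and $S_t=\{1/h_t(e^{i\theta}):\theta\in V_t^+\}$.

Let $N(t)$ be the number of bounded gaps $J$ of $\supp\sigma$ with $\inf_J\gamma<1/(t-1)$, counted modulo $2\pi$ on $\T$. Neither $\sigma$ nor $\gamma$ depends on $t$, so $N(t)$ is nonincreasing.

\begin{thm}\label{main}
Let $\mu$ be a measure in $\mathcal M_{\R_+}^\times$ or $\mathcal M_\T^\times$ that is not a point mass, and let $t>1$.
\begin{enumerate}[\qquad$(1)$]
\item The set $S_t$ is open and nonempty. The measure $\mu_t^{\mathrm{ac}}$ is concentrated on $S_t$, and its support is $\overline{S_t}$.
\item The density of $\mu_t^{\mathrm{ac}}$ is positive and analytic on $S_t$. On $\R_+$, its value at $1/h_t(r)$, $r\in V_t^+$, is
\[
\frac1\pi\,\frac{h_t(r)\,l_t(r)\sin\theta_t(r)}{1-2l_t(r)\cos\theta_t(r)+l_t(r)^2},
\]
where $l_t(r)=r\exp[-\Re u(re^{iA_t(r)})]$ and $\theta_t(r)=tA_t(r)/(t-1)$. On $\T$, its value at $1/h_t(e^{i\theta})$, $\theta\in V_t^+$, is
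\[
\frac1{2\pi}\,\frac{1-l_t(\theta)^2}{1-2l_t(\theta)\cos\alpha_t(\theta)+l_t(\theta)^2},
\]
where $l_t(\theta)=R_t(\theta)^{t/(t-1)}$ and $\alpha_t(\theta)=\theta-\Im u(R_t(\theta)e^{i\theta})$.
\item The number of components of $\supp\mu_t^{\mathrm{ac}}$ is $1+N(t)$ on $\R_+$ and $\max\{1,N(t)\}$ on $\T$. In particular, it is a nonincreasing function of $t$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\Im H_t(x+iy)=y\,[1-(t-1)q(x,y)]$. By Lemma \ref{kernel}(1), the vertical line through $x$ meets $\Gamma_t$ if and only if $\gamma(x)>1/(t-1)$. It then does so exactly once, at the height $\inf\{y:q(x,y)<1/(t-1)\}$. This height is $A_t(e^x)$ on $\R_+$ and $-\log R_t(x)$ on $\T$. Consequently
\[
S_t=\{1/E(\xi):\xi\in B_t\}.
\]

If $\xi\notin B_t$, then $\Im F_t(\xi+i\epsilon)\to0$ as $\epsilon\downarrow0$, by Lemma \ref{limit} and (\ref{sub}). Now $\Im F_t$ is the argument of $\eta_{\mu_t}\circ E$ on $\R_+$, and $-\log|\eta_{\mu_t}\circ E|$ on $\T$. So $\eta_{\mu_t}$ cannot have a limit in $\C^+$, respectively in $\D$, at $E(\xi)$. The density therefore vanishes almost everywhere outside $S_t$.

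If $\xi=H_t(w)$ with $w\in\Gamma_t$, Lemma \ref{inverse} shows that $B_t$ contains a neighborhood of $\xi$, and that $F_t$ is analytic near $\xi$ with $F_t(\xi)=F(w)\in D$. Thus the density is positive and analytic near $1/E(\xi)$. It is given by (\ref{densR}) or (\ref{densT}), with $h=E(\xi)$ and
\[
\eta_{\mu_t}(h)=E(F(w))=E(w)e^{-u(E(w))}.
\]
Since $H_t(w)$ is real, $\Im F(w)=t\,\Im w/(t-1)$. Hence $\eta_{\mu_t}(h)$ equals $l_te^{i\theta_t}$ on $\R_+$ and $l_te^{i\alpha_t}$ on $\T$. This proves (1) and (2).

On $\R_+$, the origin is not an isolated point of $\overline{S_t}$. The map $\xi\mapsto e^{-\xi}$ therefore matches the bounded gaps of $\overline{B_t}$ with those of $\overline{S_t}$. On $\T$, the gaps of $\overline{S_t}$ are those of $\overline{B_t}$ modulo $2\pi$, and $H_t(x+2\pi)=H_t(x)+2\pi$. In both cases Proposition \ref{homeo} shows that there are $N(t)$ such gaps. A nonempty closed subset of $\R$ with $N$ bounded gaps has $1+N$ components, and one of $\T$ with $N$ gaps has $\max\{1,N\}$. This proves (3).
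\end{proof}

It remains to find the part of the support outside $\overline{S_t}$. Let $M(t)$ be the number of isolated points $\lambda\ne0$ of $\supp\mu$ with $\mu(\{\lambda\})>1-1/t$. This number is finite and nonincreasing in $t$.

\begin{prop}\label{atoms}
The set $\supp\mu_t\setminus\overline{S_t}$ consists of exactly $M(t)$ atoms. The atom corresponding to $\lambda$ has mass $t\mu(\{\lambda\})-(t-1)$.
\end{prop}

\begin{proof}
Let $(\nu,f)$ be either $(\mu,F)$ or $(\mu_t,F_t)$, and suppose that $f$ is regular at $x$. Then $f'(x)>0$, and
\[
1+\psi_\nu\circ E=\frac1{1-E\circ f}
\]
is meromorphic near $x$. At nearby real points other than poles, it is real in the case of $\R_+$ and has real part $1/2$ in the case of $\T$. By the inversion formulas, $1/E(x)\in\supp\nu$ if and only if $E(f(x))=1$. In that event $1/E(x)$ is an isolated atom, and comparing residues shows that its mass is $1/f'(x)$.

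Conversely, let $\lambda=1/E(x)$ be an isolated point of $\supp\mu$. Then $\psi_\mu$ has a pole at $E(x)$. So $\eta_\mu$ is analytic near $E(x)$, takes the value $1$ there, and is real, respectively unimodular, at nearby boundary points. Hence $F$ is regular at $x$, and
\[
\mu(\{\lambda\})=\frac1{F'(x)}=\frac1{1+\gamma(x)}.
\]
In particular, $x\in W_t$ if and only if $\mu(\{\lambda\})>1-1/t$.

By Proposition \ref{homeo}, the nonzero points of $\R_+$ or $\T$ outside $\overline{S_t}$ are the points $1/E(\xi)$ with $\xi=H_t(x)$ and $x\in W_t$. This correspondence is one-to-one, modulo $2\pi$ on $\T$. By Lemma \ref{inverse}, $F_t$ is regular at $\xi$ and $F_t(\xi)=F(x)$. Thus $1/E(\xi)\in\supp\mu_t$ if and only if $\lambda=1/E(x)$ is an isolated point of $\supp\mu$. This gives $M(t)$ atoms, with masses
\[
\frac1{F_t'(\xi)}=\frac{H_t'(x)}{F'(x)}=t\mu(\{\lambda\})-(t-1).
\]

Finally, on $\R_+$, suppose that $0\in\supp\mu_t\setminus\overline{S_t}$. By what we have proved, $0$ is an isolated atom, of some mass $m\in(0,1)$. As $z\to+\infty$ we then have $1+\psi_{\mu_t}(z)\to m$, so $\eta_{\mu_t}(z)\to1-1/m<0$. But $F_t$ is regular at all large $\xi$, so $\eta_{\mu_t}(e^\xi)=e^{F_t(\xi)}>0$. This contradiction excludes the origin.
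\end{proof}

Theorem \ref{main} and Proposition \ref{atoms} now describe the whole support.

\begin{thm}\label{full}
Let $\mu$ and $t$ be as in Theorem $\ref{main}$.
\begin{enumerate}[\qquad$(1)$]
\item The support of $\mu^{\boxtimes t}$ consists of finitely many isolated atoms and the closure of $S_t$, which is a union of at most countably many open arcs.
\item The number of components of $\supp\mu^{\boxtimes t}$ is $1+N(t)+M(t)$ on $\R_+$ and $\max\{1,N(t)\}+M(t)$ on $\T$. In particular, it is a nonincreasing function of $t\in(1,\infty)$.
\end{enumerate}
\end{thm}

\begin{remark}\label{cantor}
The closure in (1) can have uncountably many components, in both cases. Fix $t>1$ and $c\in(0,1/4]$ with $65c<1/(t-1)$. Let $m_j$ and $\ell_j$ be the midpoints and lengths of the bounded gaps of the middle-thirds Cantor set. Let $I_j$ be the interval of length $c\ell_j^3$ centered at $m_j$, and let $\sigma$ be Lebesgue measure on $I=\bigcup I_j$, extended periodically on $\T$.

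This $\sigma$ comes from a measure $\mu$. On $\T$, every finite positive $\rho$ does. On $\R_+$, take $u(z)=\int_{\exp I}(z-s)^{-1}\,ds$. Then $0\le-\Im u(z)<\pi-\arg z$ on $\C^+$, so $ze^{-u(z)}$ is an $\eta$-transform.

The points $x_n=m_n+\ell_n/4$ lie in distinct gaps of $\supp\sigma$ and are ordered like the rationals. Since $k(x,0)\le x^{-2}$ and $\operatorname{dist}(x_n,I_j)\ge\ell_j/8$, we have
\[
\gamma(x_n)\le64c\sum_j\ell_j+c=65c,
\]
where the term $c$ bounds the contribution of the periodic copies. So $x_n\in W_t$.

Moreover, $H_t$ is increasing on $W_t$. Indeed, at $w=x+iy=\varpi_t(z)$, Lemma \ref{kernel}(1) gives
\[
\Re H_t'(w)=\partial_y\Im H_t(w)\ge1-(t-1)q(x,y)=\frac{\Im z}{y}>0.
\]
Thus $\Re\varpi_t$ increases along horizontal lines, and so does its boundary function on $H_t(W_t)$. The gaps of $\overline{B_t}$ containing the points $H_t(x_n)$ are therefore distinct and ordered like the rationals. Each Dedekind cut of this family determines a point of $\overline{B_t}$, and different cuts give points in different components. Hence $\overline{B_t}$, and with it $\supp\mu^{\boxtimes t}$, has uncountably many components.
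\end{remark}

\end{document}
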